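\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\TC}{{\sf TC}}
\newcommand{\M}{{\sf M}}
\newcommand{\m}{\mathfrak m}
\newcommand{\Sph}{\mathbb S}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ext}{Ext}

\title[Bundles of real projective spaces]{The optimal upper bound for the parametrized topological complexity of bundles of real projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\subjclass[2020]{Primary 55M30; Secondary 55R25, 55T15, 57R42}

\begin{abstract}
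Parametrized topological complexity measures the difficulty of planning motions under varying external conditions. For the projectivisation of a vector bundle of rank $d+1$ over a closed $n$-manifold, Farber, Paul and Vandembroucq proved that it is at most $n+2d-1$. In this paper we study the best possible bound. Let $\mu$ be the least number of ones in the binary expansion of an integer between $d$ and $n+d$. We prove that for $n\ge d^{4/5}$ the optimal bound equals $n+2d-6\mu$ up to an absolute additive constant, with at most $O(\log^2d)$ exceptional values of $n$ for each $d$. For all $n$ and $d$ we obtain the bound $n+2d-\frac32\mu+O(\log(\mu+1))$. The upper bounds rest on an exact divisibility property of stable cohomotopy Euler classes and on a vanishing line of slope $1/6$ in the Adams spectral sequence. The matching examples are detected by a formal group of height two.
\end{abstract}
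\maketitle

\section{Introduction}

The parametrized topological complexity $\TC[p:E\to B]$ of a fibration was introduced by Cohen, Farber and Weinberger \cite{CFW}. It counts the continuous rules needed to move a system whose configuration space depends on a point of $B$. When $p$ is the projectivisation of a vector bundle $\xi$, the task is to rotate one line into another inside a fibre of $\xi$. If $B$ is a point and $\xi$ has rank $d+1$, where $d\ne1,3,7$, the answer is the immersion dimension of $\RP^d$, by a theorem of Farber, Tabachnikov and Yuzvinsky \cite{FTY}.

For a general base, Crabb \cite{Cr} related the problem to a stable cohomotopy Euler class. Farber, Paul and Vandembroucq \cite{FPV} developed lower bounds from the Stiefel--Whitney classes of $\xi$. They also lowered the dimensional upper bound by one when $B$ is a closed manifold, and gave examples attaining their bound.

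Here we ask for the best upper bound in given dimensions. Denote by $\M(n,d)$ the largest value of $\TC[p:E\to B]$ among projectivisations of vector bundles of rank $d+1$ over finite CW-complexes of dimension at most $n$. Write $\alpha(t)$ for the number of ones in the binary expansion of $t$, and put
\begin{equation}\label{eq:mu}
\mu(n,d)=\min\{\alpha(t):\ d\le t\le n+d\}.
\end{equation}
Our main result, Theorem \ref{thm:main} together with Corollary \ref{cor:main}, is the formula
\begin{equation}\label{eq:main}
\M(n,d)=n+2d-6\,\mu(n,d)+O(1).
\end{equation}
It holds for $n\ge d^{4/5}$, apart from $O(\log^2 d)$ values of $n$ for each $d$. Throughout the paper, $O(\cdot)$ refers to absolute constants. The correction term in (\ref{eq:main}) is unbounded in this range, and the formula is attained on bundles over products of two complex projective spaces.

In \S\ref{sec:2} we recall how the problem reduces to an Euler class. In \S\ref{sec:3} we show that this class is divisible by a large power of $2$, and at the same time by powers of the Euler classes of three line bundles. The idea is to treat high powers of Euler classes as Teichm\"uller representatives in a truncated cohomotopy ring. The twistings are removed by a form of James periodicity.

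In \S\ref{sec:5} we deduce the upper bound. Adams filtration was used to construct immersions of projective spaces by Gitler and Mahowald \cite{GM}; the usual vanishing line gains two dimensions for each factor $2$. The three Euler classes allow us to gain six. For this we need an equivariant finite spectrum, which is built in Appendix \ref{app} by the method of J.~Smith \cite{Ra}, in the equivariant form used by Kuhn and Lloyd \cite{KL}.

In \S\ref{sec:6} we construct bundles showing that six is the correct coefficient. The obstruction is the one used by Astey \cite{As} and Davis \cite{Da} for nonimmersion theorems. We evaluate it in Drinfeld's ring of level structures and transport it to projective bundles. The two bounds are combined in \S\ref{sec:7}, and \S\ref{sec:8} contains examples.

We do not determine the additive constant in (\ref{eq:main}). For small $n$ and arbitrary $d$ we obtain only the coefficient $3/2$ in place of $6$, and some restriction on $n$ is really needed, see Example \ref{ex:circle}. For $n=0$ this weaker bound says that $\RP^d$ immerses in dimension $2d-\frac32\alpha(d)+O(\log(\alpha(d)+1))$, to be compared with Milgram's $2d-\alpha(d)-O(1)$ in \cite{Mi}.

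\section{Parametrized topological complexity and Euler classes}\label{sec:2}

In this section we fix the notation and recall some known facts.

For a fibration $p:E\to B$, let $E^2_B$ be the space of pairs of points lying in one fibre. The number $\TC[p:E\to B]$ is the least $k$ such that $E^2_B$ can be covered by $k+1$ open sets, on each of which one can continuously choose a path in the fibre joining the two points, see \cite{CFW}.

From now on $p$ is the projectivisation of a Euclidean vector bundle $\xi$ of rank $d+1\ge2$ over a finite complex $B$ of dimension at most $n$. The spaces $E$ and $E^2_B$ have the homotopy types of finite complexes of dimensions at most $n+d$ and $n+2d$, and
\begin{equation}\label{eq:dim}
\TC[p:E\to B]\le n+2d.
\end{equation}
Let $\lambda_1,\lambda_2$ be the line bundles over $E^2_B$ whose fibres at a pair of lines $(\ell,\ell')$ are $\ell$ and $\ell'$. Put
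$$\lambda_3=\lambda_1\otimes\lambda_2\simeq{\rm Hom}(\lambda_1,\lambda_2).$$
The class $w_1(\lambda_3)$ is the sum of the left and right enhancements of \cite{FPV}. The following observation goes back to \cite{FTY}; compare \cite{Cr}.

\begin{lemma}\label{lm:section}
{\rm (a)} If $k\lambda_3$ has a nowhere zero section, then $\TC[p:E\to B]\le k$.

{\rm (b)} If $\TC[p:E\to B]<k$, then $k\lambda_3$ has a nowhere zero section.
\end{lemma}

\begin{proof}
(a) Let $(s_1,\dots,s_k)$ be the section. On the set of non-perpendicular pairs, which contains the diagonal, use the shortest geodesic. On the set where $\ell\neq\ell'$ and $s_i\ne0$, use the path of lines spanned by $(1-t)u+t\,s_i(u)$, where $u\in\ell$ is any nonzero vector.

(b) A path from $\ell$ to $\ell'$ lifts to the unit sphere and so determines an isometry $\ell\to\ell'$. Hence $\lambda_3$ is trivial on each set of the cover. Combine the trivialisations by a partition of unity.
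\end{proof}

Let $U$ be a virtual vector bundle over a complex $X$, and let $A$ be a spectrum, possibly parametrized by $X$. We write $\Gamma(X;S^U\wedge A)$ for the spectrum of sections, and $A^U(X)$ for its group $\pi_0$. For the sphere spectrum $\Sph$ this is the twisted cohomotopy group $\pi^U(X)$. A vector bundle $U$ has an Euler class $e(U)\in\pi^U(X)$, which is multiplicative under Whitney sums. We abbreviate $e_i=e(\lambda_i)$.

If $U$ has a nowhere zero section, then $e(U)=0$. The converse holds when $\dim X<2(\rk U-1)$, see \cite[\S1]{Cr}.

The Euler class of a line bundle over a finite complex is annihilated by a power of $2$. Indeed, it vanishes on the associated double cover, and pullback followed by transfer is multiplication by an element of the form $2+{}$nilpotent. We may therefore localise all spectra at $2$, and we do so.

\section{Divisibility of Euler classes}\label{sec:3}

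Put $V=\Z_2\times\Z_2$, so that $BV=\RP^\infty\times\RP^\infty$. We also write $\lambda_1,\lambda_2,\lambda_3$ for the three nontrivial line bundles over $BV$ and for their pullbacks.

Fix $c\ge0$ and let $R=\tau_{\le c}\Sph$ be the Postnikov truncation of the sphere. It is a commutative ring spectrum. For a finite complex $X$,
\begin{equation}\label{eq:iso}
\pi^U(X)\to R^U(X)\quad\mbox{is bijective if}\quad \dim X-\rk U\le c,
\end{equation}
since in that case $\Gamma(X;S^U\wedge\tau_{>c}\Sph)$ is $0$-connected. Fix also a power of two $L\ge 2^{(c+3)/2}$.

\begin{lemma}\label{lm:teich}
The bundles $L\lambda_i$ over $BV$ are $R$-orientable. The resulting Euler classes $Z_i\in R^L(BV)$ satisfy
$$Z_3=Z_1+Z_2+\varepsilon,\qquad\mbox{where}\quad\varepsilon^{c+1}=0.$$
\end{lemma}

\begin{proof}
It suffices to orient $L\lambda$, where $\lambda$ is the canonical line bundle over $\RP^\infty$. The obstruction is the composite
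$$\RP^\infty\to BO\to BGL_1(R),$$
see \cite{ABGHR}. The last space has no homotopy above degree $c+1$, so the second map factors through the Postnikov section $P_{c+1}BO$. The group $[\RP^\infty,P_{c+1}BO]$ is built from subquotients of $H^i(\RP^\infty;\pi_iBO)$ with $1\le i\le c+1$. These groups have order $2$ for $i\equiv0,1,2,4 \pmod 8$ and vanish otherwise. There are at most $(c+3)/2$ such values of $i$. Hence multiplication by $L$ annihilates $[\RP^\infty,P_{c+1}BO]$, and the obstruction vanishes.

The image of $Z_i$ in mod $2$ cohomology is $w_1(\lambda_i)^L$. As $L$ is a power of two, $\varepsilon=Z_3-Z_1-Z_2$ has zero image there. The group $H^L(BV;\Z_{(2)})$ has exponent $2$, so it injects into $H^L(BV;\Z_2)$. Thus $\varepsilon$ lifts to $\tau_{\ge1}R$. Its $(c+1)$-st power then lifts to $\tau_{\ge c+1}R=0$.
\end{proof}

\begin{lemma}\label{lm:carry}
For integers $0\le a\le b$ there is an integer $t$ with $a\le t\le b$ such that the exponent of $2$ in $\binom{a+b}{a}$ is at least $\alpha(t)-1$.
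\end{lemma}

\begin{proof}
By Kummer's theorem, this exponent is the number of carries in the binary addition of $a$ and $b$. Every position in which both numbers have the digit $1$ produces a carry. If $a=b$, take $t=a$. Otherwise let $j$ be the highest position in which they differ, and obtain $t$ from $b$ by replacing all digits below position $j$ by zeros. Then $a<t\le b$, and $a,b$ share $\alpha(t)-1$ ones above position $j$.
\end{proof}

The following is the main result of this section.

\begin{prop}\label{prop:div}
Let $X$ be a finite complex over $BV$ on which $e_1^{m+1}=0$ and $e_2^{m+1}=0$. Let $f\ge0$, $1\le N\le L$ and $k\ge N$ be integers with $\dim X\le k-3N+c$. Assume that $\alpha(t)>f$ for every integer $t\ge0$ satisfying
\begin{equation}\label{eq:window}
k-N-m-(c+1)L<t\le m.
\end{equation}
Then there is a class $y\in\pi^U(X)$, where $U=k\lambda_3-N(\lambda_1+\lambda_2+\lambda_3)$, such that
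$$e_3^k=2^f\,(e_1e_2e_3)^N\,y .$$
\end{prop}

\begin{proof}
We have $\rk U=k-3N$. By (\ref{eq:iso}), applied to $U$ and to $k\lambda_3$, it is enough to prove the statement in $R$-cohomology.

Write $k-N=hL+k_0$ with $0\le k_0<L$. Under the Thom isomorphisms of Lemma \ref{lm:teich}, the class $e_i^{jL}$ corresponds to $Z_i^j$. In particular, $e_3^k$ corresponds to $e_3^{N+k_0}Z_3^h$. The classes $Z_1,Z_2,\varepsilon$ have even degree and commute, so
$$Z_3^h=\sum_{\substack{a+b+r=h\\ r\le c}}\binom hr\binom{a+b}{a}Z_1^aZ_2^b\,\varepsilon^r .$$

Consider a term which is nonzero on $X$. Then $aL\le m$ and $bL\le m$. Moreover,
$$aL+bL\ge(h-c)L>k-N-(c+1)L.$$
Hence both $aL$ and $bL$ lie in the interval (\ref{eq:window}). This has two consequences.

First, $a,b\ge1$, because $\alpha(0)=0$. Since $L\ge N$, the term is divisible by $e_1^Ne_2^N$.

Second, every integer $t$ between $a$ and $b$ has $\alpha(t)=\alpha(tL)>f$. By Lemma \ref{lm:carry}, the coefficient $\binom{a+b}a$ is divisible by $2^f$.

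Thus $Z_3^h$ is a multiple of $2^fe_1^Ne_2^N$ on $X$, and the statement follows.
\end{proof}

\section{The upper bound}\label{sec:5}

In this section we prove the following theorem.

\begin{theorem}\label{thm:upper}
There are absolute constants $C_1,C_2$ with the following property. Let $f\ge1$ be an integer, and assume that $\alpha(t)>f$ for every integer $t\ge0$ with
$$d-C_1f\,8^f\le t\le n+d.$$
Then the projectivisation of any vector bundle of rank $d+1$ over a finite complex of dimension at most $n$ satisfies
$$\TC[p:E\to B]\le n+2d-6f+C_2 .$$
\end{theorem}

The proof is given at the end of the section. We first show that the classes produced by Proposition \ref{prop:div} vanish in a long range.

Let $\mathcal A$ be the mod $2$ Steenrod algebra. Cohomology without specified coefficients is taken mod $2$. The Milnor operations $Q_0$, $Q_1$ and $P^1_2=Sq(0,2)$ have square zero and degrees $1$, $3$ and $6$. They are the only operations $P^s_t$ with $s<t$ of degree less than $7$. The vanishing theorem of Anderson and Davis \cite{AD} (see also \cite{MW}) therefore has the following special case: if a finite $\mathcal A$-module $M$ has zero homology with respect to each of these three operations, then there is a constant $C_0\ge0$ such that
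\begin{equation}\label{eq:line}
\Ext_{\mathcal A}^{s,t}(M,\Z_2)=0\quad\mbox{for}\quad t-s<6s-C_0 .
\end{equation}

Let $\bar\rho$ be the sum of the three nontrivial real characters of $V$. The associated bundle over $BV$ is $\lambda_1\oplus\lambda_2\oplus\lambda_3$. Likewise, a $V$-spectrum defines a parametrized spectrum over any space mapping to $BV$.

\begin{lemma}\label{lm:W}
There exist a power of two $N\ge2$ and a finite $2$-local $V$-spectrum $W$ such that:
\begin{enumerate}
\item[(a)] the inclusion $S^0\to S^{N\bar\rho}$ factors equivariantly through $W$;
\item[(b)] the module $H^*(W)$ has zero homology with respect to $Q_0$, $Q_1$ and $P_2^1$;
\item[(c)] for every finite complex $X$ over $BV$ and every virtual bundle $U$ over $X$, the spectral sequence of the skeletal filtration of $X$,
$$E^2=H^{-*}\bigl(X;H_*(\Sigma^{\rk U}W)\bigr)\Longrightarrow H_*\bigl(\Gamma(X;S^U\wedge W)\bigr),$$
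has constant coefficients and degenerates at $E^2$.
\end{enumerate}
\end{lemma}

This lemma is proved in Appendix \ref{app}. We fix $N$ and $W$, and let $C_0$ be an integer as in (\ref{eq:line}) for $M=H^*(W)$.

\begin{prop}\label{prop:vanish}
Let $X$ be a finite complex over $BV$ and let $y\in\pi^U(X)$. If
$$\dim X-\rk U<6f-C_0,$$
then $2^f(e_1e_2e_3)^Ny=0$.
\end{prop}

\begin{proof}
Put $T=\Gamma(X;S^U\wedge W)$, a finite $2$-local spectrum. By Lemma \ref{lm:W}(a), multiplication by $(e_1e_2e_3)^N$ on $\pi^U(X)$ factors through $\pi_0(T)$. It therefore suffices to show that $2^f\pi_0(T)=0$.

The skeletal filtration of $X$ induces a finite filtration of $H^*(T)$ by $\mathcal A$-submodules. By Lemma \ref{lm:W}(c), its quotients are sums of copies of $\Sigma^{\rk U-i}H^*(W)$ with $0\le i\le\dim X$. For $s\ge f$ we have
$$\Ext_{\mathcal A}^{s,s}\bigl(\Sigma^{\rk U-i}H^*(W),\Z_2\bigr)=\Ext_{\mathcal A}^{s,\,s+i-\rk U}\bigl(H^*(W),\Z_2\bigr)=0$$
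by (\ref{eq:line}), since $i-\rk U<6f-C_0\le 6s-C_0$. The long exact sequences of $\Ext$ give $\Ext_{\mathcal A}^{s,s}(H^*(T),\Z_2)=0$ for all $s\ge f$. Hence $\pi_0(T)$ has no nonzero element of Adams filtration at least $f$. Every multiple of $2^f$ has such filtration.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Set $C_1=7N$ and $C_2=C_0+1+3N$, and put
$$c=6f-C_0-1,\qquad k=n+2d-c+3N,\qquad L=N8^f,\qquad m=n+d.$$
The inequality to be proved is $\TC[p:E\to B]\le k$. By (\ref{eq:dim}) we may assume that $c\ge0$.

Since $c+1\le6f$, we have $L\ge2^{(c+3)/2}$, as required in \S\ref{sec:3}. The hypothesis fails for $t=0$, so $d>C_1f8^f>c$. It follows that $k\ge N$ and $n+2d<2(k-1)$.

Take $X=E^2_B$. The bundles $\lambda_1,\lambda_2$ are induced from $E$, which has dimension at most $m$. Hence $e_1^{m+1}=0$ and $e_2^{m+1}=0$. The left end of the interval (\ref{eq:window}) is
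$$d-c+2N-(c+1)L\ \ge\ d-(c+2)L\ \ge\ d-C_1f8^f .$$
Thus Proposition \ref{prop:div} applies and gives $e_3^k=2^f(e_1e_2e_3)^Ny$, where $y\in\pi^U(X)$ and
$$\dim X-\rk U\le c<6f-C_0.$$
By Proposition \ref{prop:vanish}, $e_3^k=0$. As $\dim X<2(k-1)$, the bundle $k\lambda_3$ has a nowhere zero section. Lemma \ref{lm:section}(a) completes the proof.
\end{proof}

\section{The lower bound}\label{sec:6}

Our aim in this section is to show that the coefficient $6$ cannot be increased.

\begin{theorem}\label{thm:lower}
Let $d\ge3$, and let $t_0$ be an integer with
$$d\le t_0\le n+d-200(\alpha(t_0)+2).$$
Then there are $p_1,p_2\ge0$ with $p_1+p_2=\lfloor n/2\rfloor$ for which the following holds. Let $H_1,H_2$ be the Hopf bundles of the two factors of $B=\CP^{p_1}\times\CP^{p_2}$. The projectivisation of the real vector bundle $\xi=H_1\oplus H_2\oplus\R^{d-3}$ satisfies
$$\TC[p:E\to B]\ge n+2d-6\alpha(t_0)-21 .$$
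\end{theorem}

\subsection{} Let $\kappa$ be an algebraic closure of $\Z_2$. Let $F$ be the Lubin--Tate universal deformation, over $W(\kappa)[[u]]$, of the Honda formal group law of height $2$. We choose the parameter $u$ so that $[2]_F(T)\equiv uT^2$ modulo $(2,T^3)$. One has $F(x,y)\equiv x+y$ modulo $(2,u)$ and terms of degree at least $4$.

We use Drinfeld's ring $D$ of level $2$ structures on $F$, see \cite[Proposition 4.3]{Dr}. It is a $W(\kappa)[[u]]$-algebra and a regular local ring of dimension two, with residue field $\kappa$ and maximal ideal $\m=(x,y)$. With $z=F(x,y)$, one has
$$[2]_F(T)=({\rm unit})\cdot T(T-x)(T-y)(T-z)\quad\mbox{in}\quad D[[T]].$$
Comparing the coefficients of $T$ and $T^2$, we find $2=({\rm unit})\cdot xyz$ and $u\in\m^2$. Consequently
\begin{equation}\label{eq:z}
z=x+y+\delta,\qquad \delta\in\m^4.
\end{equation}
The associated graded ring of $D$ is $\kappa[x,y]$. In it, the leading form of $2$ is a nonzero scalar multiple of $xy(x+y)$.

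Write $I(a,b)=(x^{a+1},y^{b+1})\subset D$. The leading forms of the two generators form a regular sequence. Hence the associated graded ring of $D/I(a,b)$ is $\kappa[x,y]/(x^{a+1},y^{b+1})$.

\begin{lemma}\label{lm:order}
Let $t>0$ and $A\ge\alpha(t)$ be integers, and suppose that $t$ is divisible by a power of two $2^K\ge12A$. Then
$$z^{2t}\notin\m^{2t+3A+1}+I(t+2A,t+2A).$$
\end{lemma}

\begin{proof}
Using (\ref{eq:z}), expand $z^{2t}$ as the sum of the terms
$$\frac{(2t)!}{a!\,b!\,r!}\,x^ay^b\delta^r,\qquad a+b+r=2t.$$
The exponent of $2$ in the coefficient is $\nu=\alpha(a)+\alpha(b)+\alpha(r)-\alpha(t)$, and the term lies in $\m^{2t+3(r+\nu)}$. Modulo $I(t+2A,t+2A)$ we may assume $a,b\le t+2A$.

We claim that $r+\nu>\alpha(t)$ unless $(a,b,r)=(t,t,0)$. This is clear if $r>A$, so let $r\le A$. Then $a,b\ge t-3A$. An integer in $[t,t+2A]$ has at least $\alpha(t)$ ones. An integer in $[t-3A,t-1]$ has the form $(t-2^K)+j$ with $\frac34 2^K\le j<2^K$. It therefore has at least $(\alpha(t)-1)+2$ ones. Unless $(a,b,r)=(t,t,0)$, one of $a,b$ is smaller than $t$, and so $\nu\ge\alpha(t)+1$. This proves the claim.

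The remaining term is $\binom{2t}{t}x^ty^t$, for which $\nu=\alpha(t)$. Up to a scalar, its leading form is
$$x^ty^t\bigl(xy(x+y)\bigr)^{\alpha(t)}.$$
This form has degree $2t+3\alpha(t)\le 2t+3A$, and all its exponents are at most $t+2A$. So it is nonzero in the associated graded ring of $D/I(t+2A,t+2A)$.
\end{proof}

\subsection{} Next we relate $D$ to projective bundles. Let $P(\cdot)$ denote real projectivisation, and put
$$X'=P(H_1\oplus\C^q)\times P(H_2\oplus\C^q),$$
where the two factors are bundles over $\CP^{p_1}$ and $\CP^{p_2}$. Let $\lambda_1,\lambda_2$ be their tautological real line bundles, and let $\lambda_3=\lambda_1\otimes\lambda_2$.

\begin{lemma}\label{lm:MU}
If $2k\lambda_3$ has a nowhere zero section over $X'$, then $z^k\in I(p_1+q,\,p_2+q)$.
\end{lemma}

\begin{proof}
Put $a_i=p_i+q$. The inclusions of the fibres of $H_i$ in $\C^{p_i+1}$ define a map
$$g:X'\to Y=\RP^{2a_1+1}\times\RP^{2a_2+1},$$
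which is compatible with the tautological line bundles. The spaces $X'$ and $Y$ are closed connected manifolds of the same dimension. Both are stably complex, because the tangent bundle along the fibres of $P(\zeta)$ is stably $\zeta\otimes\lambda$, which is complex when $\zeta$ is. The map $g$ is a diffeomorphism over a dense open set, so it has degree $\pm1$. Hence $g_!(1)\in MU^0(Y)$ is a unit. The formula $g_!g^*(v)=v\cdot g_!(1)$ shows that $g^*$ is injective in complex cobordism.

The hypothesis implies that $c_1(\lambda_3\otimes\C)^k=0$ in $MU^*(X')$. The same therefore holds in $MU^*(Y)$.

The space $Y$ is obtained from $\CP^{a_1}\times\CP^{a_2}$ by two successive circle bundles, whose Euler classes are $[2](x)$ and $[2](y)$. Here $x,y$ are the first Chern classes of the Hopf bundles. Since $MU^*(\CP^{a_1}\times\CP^{a_2})$ is concentrated in even degrees, the two Gysin sequences show that
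$$MU^*[x,y]\big/\bigl(x^{a_1+1},\,y^{a_2+1},\,[2](x),\,[2](y)\bigr)$$
injects into $MU^*(Y)$. The class $c_1(\lambda_3\otimes\C)$ is the formal sum of $x$ and $y$. The homomorphism $MU^*\to D$ classifying $F$ extends to a map from this quotient ring to $D/I(a_1,a_2)$. It sends the formal sum to $z$, and the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Put
$$A=\alpha(t_0)+2,\qquad p_0=\lfloor n/2\rfloor,\qquad q=\lfloor (d-3)/2\rfloor,$$
$$m=p_0+q,\qquad S=p_0+2q,\qquad k=S-3A.$$
The hypothesis gives $p_0\ge100A$, so $k>0$. Let $2^K$ be the least power of two which is at least $12A$.

First we find a multiple $t$ of $2^K$ such that
\begin{equation}\label{eq:t}
\alpha(t)\le A,\qquad 2t\ge k,\qquad t+2A\le m.
\end{equation}
Let $t_1$ be the largest multiple of $2^K$ not exceeding $t_0/2$. Then $\alpha(t_1)\le\alpha(t_0)$ and $t_1>q-24A$. Moreover,
$$t_1+2A\le (n+d)/2-98A\le m.$$
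If $2t_1\ge k$, take $t=t_1$. Otherwise choose $j$ with $p_0/8<2^j\le p_0/4$; note that $j\ge K$. Take $t=t_1+i2^j$, where $i$ is the least integer for which $2t\ge k$. Since
$$k/2-t_1<p_0/2+24A\le 3p_0/4,$$
we have $i\le6$. Thus $\alpha(t)\le\alpha(t_1)+2\le A$. Finally, $t<k/2+2^j\le q+3p_0/4$, so $t+2A\le m$. This establishes (\ref{eq:t}).

We have $z^{2t}=z^kz^{2t-k}$ with $z\in\m$, and $I(m,m)\subset I(t+2A,t+2A)$. Lemma \ref{lm:order} therefore gives
$$z^k\notin\m^{S+1}+I(m,m).$$
So the leading form of $z^k$ in $D/I(m,m)$ contains a monomial $x^{b_1}y^{b_2}$ with $b_1,b_2\le m$ and $b_1+b_2\le S$. As $S\le2m$, we can choose $a_i$ with $b_i\le a_i\le m$ and $a_1+a_2=S$. The leading form remains nonzero modulo $(x^{a_1+1},y^{a_2+1})$, and hence $z^k\notin I(a_1,a_2)$.

Put $p_i=a_i-q$. These numbers are nonnegative, since $a_i\ge S-m=q$, and their sum is $p_0$. Both bundles $H_i\oplus\C^q$ are subbundles of $\xi$, so $X'\subset E^2_B$. By Lemma \ref{lm:MU}, the bundle $2k\lambda_3$ has no nowhere zero section over $E^2_B$. Lemma \ref{lm:section}(b) now gives
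$$\TC[p:E\to B]\ge2k\ge(n-1)+2(d-4)-6A=n+2d-6\alpha(t_0)-21.\qedhere$$
\end{proof}

\section{The optimal bound}\label{sec:7}

We now combine the results of the two previous sections.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that the following holds for all $n\ge0$ and $d\ge3$, where $\mu=\mu(n,d)$.
\begin{enumerate}
\item[(a)] If $n\ge C\mu\,8^\mu$, then $\M(n,d)\le n+2d-6\mu+C$.
\item[(b)] In all cases $\M(n,d)\le n+2d-\frac32(\mu-\log_2\mu)+C$.
\item[(c)] If the minimum in {\rm (\ref{eq:mu})} is attained at some $t\le n+d-200(\mu+2)$, then $\M(n,d)\ge n+2d-6\mu-21$.
\end{enumerate}
\end{theorem}

\begin{proof}
Statement (c) is Theorem \ref{thm:lower}. In (a) and (b) we may assume, by (\ref{eq:dim}), that $\mu$ exceeds any fixed constant. Write $w=C_1f8^f$.

For (a), take $f=\mu-2$. If $C$ is large, then $n\ge2w$. Choose $j$ with $w\le2^j<2w$. If $t\ge0$ and $d-w\le t<d$, then $t+2^j$ lies in $[d,n+d]$. Hence
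$$\alpha(t)\ge\alpha(t+2^j)-1\ge\mu-1>f,$$
and Theorem \ref{thm:upper} applies.

For (b), let $t\ge0$ and $d-w\le t<d$. Then
$$\alpha(t)\ge\alpha(d)-\alpha(d-t)\ge\mu-\log_2(w+1)\ge\mu-3f-\log_2f-\log_2(2C_1).$$
The right-hand side exceeds $f$ when $f$ is the integer part of
$$\tfrac14\bigl(\mu-\log_2\mu-\log_2(2C_1)-1\bigr).$$
We again apply Theorem \ref{thm:upper}.
\end{proof}

\begin{corollary}\label{cor:main}
For each $d\ge3$, the formula
$$\M(n,d)=n+2d-6\mu(n,d)+O(1)$$
holds for all $n\ge d^{4/5}$ with at most $200\,\alpha(d)(\alpha(d)+2)$ exceptions. The upper bound holds without exception.
\end{corollary}

\begin{proof}
If $n\ge d$, the interval $[d,n+d]$ contains a power of two, so $\mu=1$. If $1\le n<d$, it contains a multiple of a power of two greater than $n/2$, so $\mu\le\log_2(d/n)+3$. Thus $n\ge d^{4/5}$ implies $\mu8^\mu=O(d^{3/5}\log d)$, and Theorem \ref{thm:main}(a) applies once $d$ is large. For bounded $d$ the number $\mu\le\alpha(d)$ is bounded, and (\ref{eq:dim}) suffices.

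For fixed $d$, the function $n\mapsto\mu(n,d)$ is non-increasing and takes at most $\alpha(d)$ values. Each value $\mu$ is taken on an interval of integers $n$. The hypothesis of Theorem \ref{thm:main}(c) can fail only for the first $200(\mu+2)$ of them.
\end{proof}

\section{Examples}\label{sec:8}

\begin{example}\label{ex:sparse}
Formula (\ref{eq:main}) also holds over some bases of very small dimension. Let $d=2^Ka$ with $a$ odd, and put $j=\alpha(d)$. Suppose that $K\ge4j+K_0$, where $K_0$ is a sufficiently large absolute constant, and that
$$200(j+2)\le n<2^K.$$
Every integer in $[d-2^{K-1},n+d]$ has at least $j$ ones. Theorem \ref{thm:upper} with $f=j-1$ (or (\ref{eq:dim}), if $j=1$) and Theorem \ref{thm:lower} with $t_0=d$ give
$$\M(n,d)=n+2d-6\alpha(d)+O(1).$$
Taking $n=2^{K-1}$ and $K$ large, we see that every positive integer occurs as $\mu$ in the range of Corollary \ref{cor:main}.
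\end{example}

\begin{example}
In Example \ref{ex:sparse} take $a=(4^j-1)/3$ with $j\ge2$, and put $P=2^{K+2j-1}$. Then $n+d<P$ and $2d\ge5P/4$. For every bundle $\xi$ we have
$$w_1(\lambda_3)^P=w_1(\lambda_1)^P+w_1(\lambda_2)^P=0.$$
The Stiefel--Whitney lower bound of \cite{FPV} is therefore smaller than $\frac45\cdot2d$ for all bundles in these dimensions. In contrast, the bundles of Theorem \ref{thm:lower} have parametrized topological complexity greater than $2d$.
\end{example}

\begin{example}\label{ex:circle}
Let $d=2^e-1$. In \cite{FPV} a bundle over the circle with $\TC[p:E\to B]=2d$ is exhibited. For $d=15$ this gives $30$, against $\TC(\RP^{15})=22$. The jump agrees with the behaviour of $\mu$, since $\mu(0,d)=e$ while $\mu(1,d)=1$.

By the results of James \cite{Ja} and of Gitler and Mahowald \cite{GM}, one has $\M(0,d)=2d-2e+O(1)$. Hence the assumption on $n$ in Theorem \ref{thm:main}(a) cannot be omitted, and the coefficient $3/2$ in Theorem \ref{thm:main}(b) cannot be raised above $2$.
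\end{example}

\appendix
\section{A finite equivariant spectrum}\label{app}

Here we prove Lemma \ref{lm:W}. We work with $2$-local genuine $V$-spectra and write $\Phi$ for the geometric $V$-fixed point functor. It preserves smash products, and it takes the suspension spectrum of a $V$-space to that of its fixed point set. For a finite $V$-spectrum $A$ and any $V$-spectrum $A'$ one has
\begin{equation}\label{eq:phi}
\operatorname*{colim}_{j}\,[A,A'\wedge S^{j\bar\rho}]^V=[\Phi A,\Phi A'],
\end{equation}
see \cite[Chapter II, \S9]{LMS}.

We also need the following case of a theorem of J.~Smith, see \cite[Theorems C.2.1 and C.2.2]{Ra}. There is an idempotent $\theta\in\Z_{(2)}[\Sigma_{10}]$ such that, for a $4$-dimensional vector space $M$ over $\Z_2$:
\begin{enumerate}
\item[(i)] $\theta M^{\otimes10}\ne0$;
\item[(ii)] if $\partial\neq0$ is an endomorphism of $M$ with $\partial^2=0$, acting on $M^{\otimes10}$ by the Leibniz rule, then $\theta M^{\otimes10}$ has zero homology with respect to $\partial$.
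\end{enumerate}
For a $V$-spectrum $Y$, the idempotent splits off a summand $\theta Y^{\wedge10}$ of $Y^{\wedge10}$ whose cohomology is $\theta H^*(Y)^{\otimes10}$.

\begin{proof}[Proof of Lemma \ref{lm:W}]
Let $Y_\R$ and $Y_\C$ be the real and the complex projective spaces of the representation $1\oplus1\oplus\bar\rho$ and of its complexification. We take the first trivial summand as base point. The underlying spaces are $\RP^4$ and $\CP^4$. The fixed point sets consist of three points together with a based $\RP^1$ and a based $\CP^1$, respectively. Put
$$W_0=\theta Y_\R^{\wedge10}\wedge\theta Y_\C^{\wedge10}.$$

The spectra $\Phi Y_\R$ and $\Phi Y_\C$ are wedges of four spheres each. Hence $\Phi W_0$ is a retract of a finite wedge of spheres, and it has nonzero cohomology by (i). Such a retract is itself a wedge of $2$-local spheres. So there are maps $S^g\to\Phi W_0\to S^g$ whose composite is the identity. By (\ref{eq:phi}) they are induced by equivariant maps
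$$S^g\to W_0\wedge S^{N_1\bar\rho},\qquad W_0\to S^g\wedge S^{N_2\bar\rho}.$$
Put $W=\Sigma^{-g}W_0\wedge S^{N_1\bar\rho}$. We obtain a composite
$$S^0\to W\to S^{(N_1+N_2)\bar\rho}$$
which induces the identity on geometric fixed points. The standard inclusion does the same. By (\ref{eq:phi}) the two maps agree after increasing $N_2$. We may also arrange that $N=N_1+N_2$ is a power of two and at least $2$. This proves (a).

The operations $Q_0$ and $Q_1$ obey the Leibniz rule. They are nonzero on $\tilde H^*(\RP^4)$, where they send the generator $v$ to $v^2$ and to $v^4$. The operation $P^1_2$ has coproduct
$$P_2^1\otimes1+Q_1\otimes Q_1+1\otimes P^1_2,$$
so it obeys the Leibniz rule on modules concentrated in even degrees. It sends the generator of $H^2(\CP^4)$ to its fourth power. By (ii), the cohomology of the first factor of $W_0$ is acyclic for $Q_0$ and $Q_1$, and that of the second is acyclic for $P_2^1$. A tensor product of finite $\mathcal A$-modules is acyclic for one of these operations as soon as one factor is: filter the other factor by degree. This proves (b).

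Finally, the Borel constructions of $Y_\R$ and $Y_\C$ are projective bundles over $BV$. The positive powers of the first Stiefel--Whitney class, respectively the first Chern class, of the tautological line bundle vanish on the base point section. They restrict to a basis of the reduced cohomology of the fibre. By the Leray--Hirsch theorem, the parametrized spectra $Y_\R\wedge H\Z_2$ and $Y_\C\wedge H\Z_2$ over $BV$ are constant sums of suspensions of $H\Z_2$. This property passes to smash products and, by the Thom isomorphism, to suspensions by virtual bundles.

The functor $\Gamma(X;-)$ commutes with smashing with $H\Z_2$, since $X$ is finite. Thus statement (c) holds with
$$\Sigma^{-g}Y_\R^{\wedge10}\wedge Y_\C^{\wedge10}\wedge S^{N_1\bar\rho}$$
in place of $W$. The spectral sequence for $W$ is a direct summand of the spectral sequence for this spectrum, and (c) follows.
\end{proof}

\begin{thebibliography}{99}

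\bibitem{AD} D. W. Anderson, D. M. Davis, \textit{A vanishing theorem in homological algebra}, Comment. Math. Helv. 48 (1973), 318--327.

\bibitem{ABGHR} M. Ando, A. J. Blumberg, D. Gepner, M. J. Hopkins, C. Rezk, \textit{An $\infty$-categorical approach to $R$-line bundles, $R$-module Thom spectra, and twisted $R$-homology}, J. Topol. 7 (2014), 869--893.

\bibitem{As} L. Astey, \textit{Geometric dimension of bundles over real projective spaces}, Quart. J. Math. Oxford 31 (1980), 139--155.

\bibitem{CFW} D. C. Cohen, M. Farber, S. Weinberger, \textit{Topology of parametrized motion planning algorithms}, SIAM J. Appl. Algebra Geom. 5 (2021), 229--249.

\bibitem{Cr} M. C. Crabb, \textit{On the fibrewise topological complexity of sphere and projective bundles}, arXiv:2305.12836.

\bibitem{Da} D. M. Davis, \textit{A strong non-immersion theorem for real projective spaces}, Ann. of Math. 120 (1984), 517--528.

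\bibitem{Dr} V. G. Drinfeld, \textit{Elliptic modules}, Math. USSR-Sb. 23 (1974), 561--592.

\bibitem{FPV} M. Farber, A. K. Paul, L. Vandembroucq, \textit{Parametrized topological complexity of bundles of real projective spaces, I}, arXiv:2509.17839.

\bibitem{FTY} M. Farber, S. Tabachnikov, S. Yuzvinsky, \textit{Topological robotics: motion planning in projective spaces}, Int. Math. Res. Not. 2003, no. 34, 1853--1870.

\bibitem{GM} S. Gitler, M. Mahowald, \textit{Some immersions of real projective spaces}, Bol. Soc. Mat. Mexicana 14 (1969), 9--21.

\bibitem{Ja} I. M. James, \textit{On the immersion problem for real projective spaces}, Bull. Amer. Math. Soc. 69 (1963), 231--238.

\bibitem{KL} N. J. Kuhn, C. J. R. Lloyd, \textit{Chromatic fixed point theory and the Balmer spectrum for extraspecial 2-groups}, Amer. J. Math. 146 (2024), 769--812.

\bibitem{LMS} L. G. Lewis, J. P. May, M. Steinberger, \textit{Equivariant stable homotopy theory}, Lecture Notes in Math. 1213, Springer, 1986.

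\bibitem{Mi} R. J. Milgram, \textit{Immersing projective spaces}, Ann. of Math. 85 (1967), 473--482.

\bibitem{MW} H. Miller, C. Wilkerson, \textit{Vanishing lines for modules over the Steenrod algebra}, J. Pure Appl. Algebra 22 (1981), 293--307.

\bibitem{Ra} D. C. Ravenel, \textit{Nilpotence and periodicity in stable homotopy theory}, Ann. of Math. Studies 128, Princeton University Press, 1992.

\end{thebibliography}

\end{document}
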